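\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ago}{\mathfrak{A}}
\newcommand{\Cgo}{\mathfrak{C}}
\newcommand{\Dgo}{\mathfrak{D}}
\newcommand{\HT}{\Hcal_{\Tcal}\Cgo}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\scal}[2]{\langle #1 , #2 \rangle}
\newcommand{\tv}[1]{[\![ #1 ]\!]}

\newcounter{blk}[subsection]
\renewcommand{\theblk}{\thesubsection.\arabic{blk}}
\newcommand{\block}{\par\bigskip\noindent\refstepcounter{blk}\theblk.\ }
\newenvironment{stat}[1]{\textbf{#1 : }\itshape}{\par\medskip}
\newenvironment{dem}{\par\noindent\textbf{Proof : }}{\hfill$\square$\par\medskip}
\begin{document}

\pagestyle{plain}
\title{A direct proof of the Green-Julg theorem for separated toposes}
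\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short constructive proof of S.~Henry's Green-Julg theorem. It says that if a topos is separated and locally decidable, with a locally compact and completely regular localic reflection, then Hilbert modules over the topos are the same as Hilbert modules over a single $C^{*}$-category in sets. Our proof uses neither the theory of pre-complete $C^{*}$-categories nor the theorem on generation by cardinal finite objects. It also shows that local decidability is not needed.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{Keywords.} separated topos, Hilbert module, $C^{*}$-category, Green-Julg theorem}
\footnotetext{\emph{2010 Mathematics Subject Classification.} 18B25, 03G30, 46L05}
\renewcommand{\thefootnote}{\arabic{footnote}}

\tableofcontents

\section{Introduction}

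For a compact group, equivariant Hilbert modules can be described as ordinary Hilbert modules over a crossed product. This fact lies behind the Green-Julg theorem \cite{julg}, and it extends to proper groupoids. In topos theory the role of proper groupoids is played by the separated toposes of Moerdijk and Vermeulen \cite{MV}. Henry proved the corresponding result in \cite[4.3.4]{HenryGJ}. Let $\Tcal$ be separated and locally decidable, with a locally compact and completely regular localic reflection, and let $\Cgo$ be a $C^{*}$-category over $\Tcal$. Then there is an equivalence
\[ \HT \simeq \Hcal(\Cgo \rtimes \Tcal). \]
For $\Cgo \rtimes \Tcal$ one may take the category of operators that are internally compact and whose norm vanishes at infinity.

Henry's proof, the only one we know of, rests on two substantial developments. The first is a theory of pre-complete $C^{*}$-categories, their generators and their absolutely compact morphisms, which leads to an abstract recognition theorem for categories of Hilbert modules \cite[section 3]{HenryGJ}. The second is the finiteness theorem of \cite{HenryFin}. Its proof goes through the representation of hyperconnected toposes by compact localic groups and through descent for coherent locales, and it is then applied internally in the localic reflection.

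We prove the theorem without either of them. The argument has three steps.

\begin{itemize}
\item In a separated topos, every element of an object occurs in an \emph{invariant unordered list} (proposition \ref{lists}). This follows from the definition of a proper map and an induction on the length of the list. Repeated entries are allowed, so equality never has to be decided.

\item Summing rank one operators over such lists gives enough global compact operators (proposition \ref{enough}). An argument in the style of Dini's theorem turns internal density into density in norm (proposition \ref{dini}).

\item These two facts show that the functor represented by the compact operators is an equivalence (proposition \ref{equiv}).
\end{itemize}

The result is theorem \ref{main}. It is constructive, it allows large and non-unital $\Cgo$, and it does not assume local decidability. Example \ref{example} shows that this is a strict gain. The versions of the theorem with a small $C^{*}$-category and with a $C^{*}$-algebra follow at once.

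The first step is the new one, and it has two precedents. Lemma \ref{sandwich} is close to a lemma in \cite[section 3]{HenryConv}, proved there for objects whose locale of subobjects is locally compact and Hausdorff. An induction on the size of finite sets is used in \cite[section 4]{HenryFin}, for a compact localic group acting on a decidable set. In the second step, both the cut-off sums of rank one operators and the compactness argument are adapted from \cite[4.3.2 and 4.3.4]{HenryGJ}. The third step is the usual tensor product argument of Morita theory. It goes back to Rieffel \cite{rieffel}; see \cite[chapter 4]{lance} and \cite{blecher}, and \cite{pander} for $C^{*}$-categories. We give complete proofs of all three steps.

Section \ref{sec_prelim} fixes the definitions, section \ref{sec_sep} contains the first step, and section \ref{sec_GJ} contains the other two.

\subsection{General preliminaries}

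We keep the foundations of \cite{HenryGJ}. The logic is intuitionistic and no form of choice is used. Sets form an elementary topos with natural numbers, and there are classes as in \cite{JM}. A topos means a Grothendieck topos over this base. Scalars are Dedekind complex numbers, norms are upper semi-continuous real numbers, and completeness refers to Cauchy filters.

We write $\List(X)=\coprod_{n} X^{n}$, and $|w|$ for the set of entries of a list $w$. A subset is \emph{finite} if it is of the form $|w|$.

The \emph{opens} of a topos $\Tcal$ are the subobjects of $1$, that is, the opens of its localic reflection. The open on which a formula $\phi$ holds is written $\tv{\phi}$. A set $I$ is used internally through the constant object that it defines. Thus a statement about all $i \in I$ holds internally when it holds for each external $i$, and $\tv{\exists i \in I,\ \phi_i}=\bigcup_i \tv{\phi_i}$.

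\section{Preliminaries on Hilbert modules}
\label{sec_prelim}

\subsection{Hilbert modules over a $C^{*}$-category}

\block Let $\Cgo$ be a $C^{*}$-category, not necessarily small or unital. A \emph{Hilbert $\Cgo$-module} $H$ is a contravariant linear functor from $\Cgo$ to vector spaces, with a positive hermitian $\Cgo$-valued scalar product for which each $H(c)$ is separated and complete. It is \emph{small} if it comes with a set of generators $h_x \in H(c_x)$. This means that finite sums of vectors $h_x u$, with $u$ in $\Cgo$, are dense in each $H(c)$.

An \emph{operator} is a bounded linear natural transformation that has an adjoint. Small modules and operators form the category $\Hcal\Cgo$. An operator is \emph{compact} if it is a norm limit of finite sums of operators $\xi\eta^{*} : \zeta \mapsto \xi\scal{\eta}{\zeta}$. Two $C^{*}$-categories are \emph{Morita equivalent} if their categories of Hilbert modules are equivalent (see also \ref{unique}).

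\block From operator algebra we use only the following textbook facts, which the statement of the theorem already presupposes.

\begin{itemize}
\item Self-adjoint elements have a continuous functional calculus. The positive elements are those of the form $b^{*}b$. They form a cone, and $0 \leqslant a \leqslant b$ implies $\Vert a \Vert \leqslant \Vert b \Vert$.
\item The Cauchy-Schwarz inequality holds, so a pre-Hilbert module has a separated completion.
\item $\Hcal\Cgo$ is a $C^{*}$-category with finite orthogonal sums. A vector $h \in H(c)$ can be seen as an operator $\Cgo(-,c) \rightarrow H$ with the same norm.
\end{itemize}

See \cite[chapter 1]{lance} and \cite{mitchener}. Constructive Gelfand duality is proved in \cite{BM,CS}, and constructive versions of the usual proofs of the other facts are recorded in \cite[section 2.2 and appendix A]{HenryGJ}.

\block\label{resolvent} For a positive element $a$ we put $\rho_a=(1+a)^{-1}$. Then $\Vert \rho_a \Vert \leqslant 1$ and $1-\rho_a=a\rho_a$.

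\medskip\noindent
\begin{stat}{Lemma}
Let $g:A \rightarrow H$ be an arrow of a unital $C^{*}$-category.
\begin{enumerate}
\item If $N gg^{*} \leqslant a$ for an integer $N \geqslant 1$, then $\Vert \rho_a g \Vert^{2} \leqslant 1/N$.
\item If $gg^{*} \leqslant b$, then $g=\lim_{N} Nb\,\rho_{Nb}\,g$.
\end{enumerate}
\end{stat}

\begin{dem}
One has $N\Vert \rho_a g \Vert^{2} = \Vert \rho_a (Ngg^{*}) \rho_a \Vert \leqslant \Vert \rho_a a \rho_a \Vert \leqslant 1$. The second point is the case $a=Nb$.
\end{dem}

\subsection{Hilbert modules over a topos}

\block Let $\Cgo$ be a $C^{*}$-category in the internal logic of a topos $\Tcal$, possibly with a large sheaf of objects. An object of $\HT$ is an internal Hilbert $\Cgo$-module with a family of generators indexed by an object of $\Tcal$. A morphism is a global map $f$ that is internally an operator and whose norm is bounded by an external constant. The infimum of these constants is $\Vert f \Vert_{\infty}$.

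With this norm $\HT$ is a $C^{*}$-category. Indeed, the identities and inequalities are checked internally, and a Cauchy filter of morphisms has a unique internal limit, which is therefore global.

\block An open $U$ is \emph{co-compact} if its closed complement is compact. In other words, every directed covering of $1$ by opens containing $U$ has a member equal to $1$. Co-compact opens are stable under enlargement and under finite intersection.

\medskip\noindent
\begin{stat}{Definition}
$\Kcal_{\Tcal}\Cgo$, or simply $\Kcal$, has the same objects as $\HT$. Its arrows are the morphisms $f$ that are internally compact and such that $\tv{\Vert f \Vert<q}$ is co-compact for every rational $q>0$.
\end{stat}

By the two stability properties, $\Kcal$ is a closed self-adjoint two-sided ideal of $\HT$. In particular it is a $C^{*}$-category.

\block\label{cutoff} A \emph{cut-off function} for an open $U$ is a global section $\varphi$ of $[0,1]$ such that $\tv{\varphi=0}$ is co-compact and $U \cup \tv{\varphi=0}=1$.

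\medskip\noindent
\begin{stat}{Lemma}
If the localic reflection of $\Tcal$ is locally compact and completely regular, then every open $U$ is covered by the opens $\tv{\varphi>0}$, where $\varphi$ is a cut-off function for $U$.
\end{stat}

\begin{dem}
By local compactness, $U$ is a union of opens $V$ such that every directed covering of $1$ has a member containing $V$. By complete regularity, each $V$ is a union of opens $\tv{\psi>1/2}$, where $\psi$ is a section of $[0,1]$ with $\tv{\psi>0} \subset V$. Put $\varphi=\max(2\psi-1,0)$, so that $\tv{\varphi>0}=\tv{\psi>1/2}$. Internally $\psi>0$ or $\psi<1/2$, hence $V \cup \tv{\varphi=0}=1$. This gives both conditions on $\varphi$.
\end{dem}

\section{Finiteness in separated toposes}
\label{sec_sep}

\subsection{Invariant subsets}

\block A geometric morphism $f$ is \emph{proper} if $f_{*}\Omega$ is internally a compact frame. A topos $\Tcal$ is \emph{separated} if the diagonal $\Delta:\Tcal \rightarrow \Tcal \times \Tcal$ is proper \cite{MV}. Recall that a map $Z \rightarrow f_{*}\Omega$ is the same as a subobject of $f^{*}Z$. Taking unions along the fibres of a map $Z \rightarrow Z'$ corresponds to taking images under $f^{*}Z \rightarrow f^{*}Z'$.

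\block Let $X$ be an object of $\Tcal$. The set $\Sub(X)$ of its subobjects indexes an internal family of subsets of $X$, and we call the members of this family the \emph{invariant} subsets of $X$. In the topos of $G$-sets they are the $G$-stable subsets. A subset defined in terms of invariant subsets and natural numbers alone is again invariant, since the definition can be carried out externally for each value of these parameters.

\block\label{sandwich}
\begin{stat}{Lemma}
Let $X$ be an object of a separated topos. Internally, for every invariant subset $A \subset X$ and every $x \in A$, there are an invariant subset $A'$ and a finite subset $F$ such that
\[ x \in A' \subset F \subset A. \]
\end{stat}

\begin{dem}
We may assume that $A$ is an actual subobject of $X$. Write $Y \boxtimes Z=\pi_1^{*}Y \times \pi_2^{*}Z$ in $\Tcal \times \Tcal$, so that $\Delta^{*}(Y \boxtimes Z)=Y \times Z$. The relation $x \in |w|$ is a subobject of $A \times \List(A)$, so it defines a map
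\[ A \boxtimes \List(A) \rightarrow \Delta_{*}\Omega, \qquad (x,w) \mapsto O_{x,w}. \]
For fixed $x$ the family $(O_{x,w})_w$ is directed, because lists can be concatenated. Its union is $1$, because the relation $x \in |w|$ projects onto $A$. By compactness, the subobject $J=\{(x,w) \mid O_{x,w}=1\}$ projects onto $A \boxtimes 1$. Hence $\Delta^{*}J$ projects onto $A$. By construction, every $(x,w) \in \Delta^{*}J$ satisfies $x \in |w|$.

Now $J$ is a union of rectangles $A' \boxtimes B$ with $A' \subset A$ and $B \subset \List(A)$. To see this, take a full subcategory $C$ of $\Tcal$ that is a site with finite limits and contains $A$ and $\List(A)$. Then $C \times C$ is a site for $\Tcal \times \Tcal$, in which $(Y,Z)$ represents $Y \boxtimes Z$. So $J$ is the union of the images of the arrows $u \boxtimes v$ of a sieve, and these images are rectangles.

Thus $\Delta^{*}J$ is the union of the corresponding products $A' \times B$. Internally, given $x \in A$, there is such a product and a list $w$ with $(x,w) \in A' \times B$. Since $A' \times B \subset \Delta^{*}J$, we get $x \in A' \subset |w| \subset A$.
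\end{dem}

\subsection{Invariant unordered lists}

One cannot sum over a finite set whose equality is undecidable, but one can sum over a list given up to order. The next proposition provides enough such lists.

\block\label{lists}
\begin{stat}{Proposition}
Let $X$ be an object of a separated topos. Internally, for every $x \in X$ there are a list $w$ with $x \in |w|$ and an invariant subset $B \subset \List(X)$ that contains $w$ and consists of rearrangements of $w$.
\end{stat}

\begin{dem}
We work internally. Say that $x$ is \emph{$n$-bounded} if $x \in A \subset |w|$ for some invariant $A$ and some list $w$ of length $n$. By lemma \ref{sandwich}, $x$ is $n$-bounded for some $n$. We argue by induction on $n$. The case $n=0$ cannot occur, so fix such $A$ and $w$, and assume the conclusion holds if $x$ is $(n-1)$-bounded.

Any list $v$ with $|v| \subset |w|$ can be written $v=w \circ \sigma$ for a map $\sigma:\{1,\dots,m\} \rightarrow \{1,\dots,n\}$. Either $\sigma$ is onto or it misses an index. In the second case, all entries of $v$ occur in a list of length $n-1$.

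Lemma \ref{sandwich} gives an invariant $A'$ and a list $v=w \circ \sigma$ with
\[ x \in A' \subset |v| \subset A \subset |w|. \]
If $\sigma$ misses an index, then $A'$ shows that $x$ is $(n-1)$-bounded and we are done. Otherwise $|v|=|w|$, and so $A=|w|$.

In that case the invariant set $B_0=\{u \in X^{n} \mid |u|=A\}$ contains $w$. Applying lemma \ref{sandwich} to $\List(X)$ gives an invariant $B$ with
\[ w \in B \subset \{u_1,\dots,u_r\} \subset B_0. \]
Write $u_j=w \circ \sigma_j$, where $\sigma_j$ maps $\{1,\dots,n\}$ to itself. If some $\sigma_j$ misses an index, then $A=|u_j|$ shows that $x$ is $(n-1)$-bounded. Otherwise every $\sigma_j$ is a permutation, and $B$ is as required.
\end{dem}

\section{Hilbert modules over separated toposes}
\label{sec_GJ}

In this section $\Cgo$ is a $C^{*}$-category over a topos $\Tcal$, and $\Kcal=\Kcal_{\Tcal}\Cgo$.

\subsection{Total families of operators}

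\block
\begin{stat}{Definition}
A set-indexed family of morphisms $g_i:A_i \rightarrow H$ of $\HT$ is \emph{total} if, internally, the finite sums of vectors $g_i\xi$ are dense in each $H(c)$.
\end{stat}

\block\label{enough}
\begin{stat}{Proposition}
Assume that $\Tcal$ is separated and that its localic reflection is locally compact and completely regular. Then the family $\Kcal(H,H)$ is total for every $H \in \HT$.
\end{stat}

\begin{dem}
Let $(h_x)_{x \in X}$ be the generators of $H$. For a list $w=(x_1,\dots,x_n)$ put
\[ k_w=\sum_{r=1}^{n} h_{x_r}h_{x_r}^{*}. \]
This is a positive compact operator, and it does not depend on the order of the list.

Take a subobject $B \subset \List(X)$ and an integer $m$. Let $U$ be the open on which $B$ is inhabited, its elements are rearrangements of one another, and $\Vert k_w \Vert<m$ for $w \in B$. Over $U$ the operator $k_w$ does not depend on $w \in B$, so it defines a section $k$ on $U$. If $\varphi$ is a cut-off function for $U$, then $\varphi k$ extends by zero to a global endomorphism of $H$. This endomorphism is internally compact, is bounded by $m$, and vanishes on a co-compact open. So $\varphi k \in \Kcal(H,H)$.

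Now work internally and let $x \in X$. By proposition \ref{lists} and lemma \ref{cutoff}, there are $B$, $m$, $\varphi$ as above and $w \in B$ such that $x \in |w|$ and $\varphi>0$. Then $h_xh_x^{*} \leqslant k \leqslant l\varphi k$ for some integer $l$. By lemma \ref{resolvent}(2), $h_x$ lies in the closure of the image of $\varphi k$. Since the $h_x$ generate $H$, the family is total.
\end{dem}

\block\label{dini}
\begin{stat}{Proposition}
Let $\Tcal$ be any topos and let $(g_i:A_i \rightarrow H)$ be a total family. Then every $f \in \Kcal(A,H)$ is a limit, for $\Vert \cdot \Vert_{\infty}$, of finite sums of morphisms $g_ib$ with $b \in \Kcal(A,A_i)$.
\end{stat}

\begin{dem}
Let $P$ be the set of finite sums of morphisms $g_ig_i^{*}$, with repetitions allowed. It is directed by the relation $a \preceq a+a'$. For $a=\sum_r g_{i_r}g_{i_r}^{*} \in P$ one has
\[ f-\rho_a f=a\rho_a f=\sum_r g_{i_r}\,(g_{i_r}^{*}\rho_a f), \]
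which is a sum of the required form. So, given a rational $\epsilon>0$, it suffices to find $a \in P$ with $\Vert \rho_a f \Vert_{\infty} \leqslant \epsilon$.

By lemma \ref{resolvent}(1), $\rho_a g_i$ tends to $0$ along $P$ for each $i$. The family is total and $\Vert \rho_a \Vert \leqslant 1$, so internally $\rho_a\xi \rightarrow 0$ for every vector $\xi$ of $H$. Internally $f$ is a norm limit of sums of operators $\xi\eta^{*}$, and therefore $\Vert \rho_a f \Vert \rightarrow 0$ internally. It follows that the opens
\[ U_a=\tv{\forall a' \in P,\ \Vert \rho_{a+a'}f \Vert<\epsilon} \]
cover $1$. They increase with $a$, and they all contain the co-compact open $\tv{\Vert f \Vert<\epsilon}$. Hence $U_a=1$ for some $a$.
\end{dem}

\subsection{The Green-Julg theorem}

\block\label{equiv} Call a full subcategory $\Ago \subset \Kcal$ \emph{generating} if every $H \in \HT$ receives a total family of arrows of $\Kcal$ with domains in $\Ago$. In our applications this family is canonical, so no choice is involved. For $H \in \HT$, define a Hilbert $\Ago$-module $R(H)$ by
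\[ R(H)(A)=\Kcal(A,H), \qquad \scal{f}{f'}=f^{*}f'. \]
By proposition \ref{dini}, any total family of elements of $R(H)$ generates $R(H)$, so this module is small. Setting $R(t)f=tf$ makes $R$ a $*$-functor.

\medskip\noindent
\begin{stat}{Proposition}
If $\Ago$ is generating, then $R:\HT \rightarrow \Hcal\Ago$ is an equivalence of $C^{*}$-categories.
\end{stat}

\begin{dem}
\emph{$R$ is fully faithful.} Let $(g_i)$ and $(g'_j)$ be total families of elements of $R(H)$ and $R(H')$. A morphism $t:H \rightarrow H'$ is determined by the $tg_i$, so $R$ is faithful.

Let $T:R(H) \rightarrow R(H')$ be an operator. Take a rational $q>\Vert T \Vert$ and put $S=(q^{2}-T^{*}T)^{1/2}$. Then
\[ q^{2}g_i^{*}g_{i'}=(Tg_i)^{*}(Tg_{i'})+(Sg_i)^{*}(Sg_{i'}). \]
Internally, consider finite sums
\[ v=\sum_r g_{i_r}\xi_r, \qquad v'=\sum_r (Tg_{i_r})\xi_r, \qquad v''=\sum_r (Sg_{i_r})\xi_r. \]
The identity above gives $q^{2}\scal{v}{v}=\scal{v'}{v'}+\scal{v''}{v''}$, so $\Vert v' \Vert \leqslant q\Vert v \Vert$. Hence $v \mapsto v'$ is well defined. It extends uniquely to a module map $t:H \rightarrow H'$ of norm at most $q$, with $tg_i=Tg_i$.

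In the same way $T^{*}$ gives a map $H' \rightarrow H$. This map is adjoint to $t$, because $(Tg_i)^{*}g'_j=g_i^{*}(T^{*}g'_j)$. Finally $R(t)=T$, since the two agree on the generators $g_i$. The bound on $t$ also shows that $R$ is isometric.

\medskip
\emph{$R$ is essentially surjective.} Let $M$ be a Hilbert $\Ago$-module with generators $m_i \in M(A_i)$, and put $G_{ij}=\scal{m_i}{m_j} \in \Kcal(A_j,A_i)$.

For any indices $i_1,\dots,i_n$, the matrix $G=(G_{i_ri_s})$ is a positive endomorphism of $\bigoplus_r A_{i_r}$. Indeed, let $Q=\max(-G,0)$, whose entries lie in $\Kcal$, and let $y_s=\sum_r m_{i_r}Q_{rs}$. Then
\[ 0 \leqslant \scal{y_s}{y_s}=(QGQ)_{ss}=-(Q^{3})_{ss}. \]
So every column of $Q^{3/2}$ vanishes, and $Q=0$.

Internally, form the algebraic coproduct of the modules $A_i$, and write $m_i \otimes \xi$ for the image of a vector $\xi$ of $A_i$. By the positivity just proved, the formula
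\[ \scal{m_i \otimes \xi}{m_j \otimes \eta}=\scal{\xi}{G_{ij}\eta} \]
makes this coproduct a pre-Hilbert module. Let $H$ be its separated completion. It is generated by the $m_i \otimes \xi$ with $\xi$ among the generators of $A_i$, so it is an object of $\HT$.

Define $g_i:A_i \rightarrow H$ by $g_i\xi=m_i \otimes \xi$. For a rational $q>\Vert G_{ii} \Vert_{\infty}$ one has $\scal{g_i\xi}{g_i\xi} \leqslant q\scal{\xi}{\xi}$, so $g_i$ is bounded. On the coproduct, $g_i$ has the adjoint $g_i^{*}(m_j \otimes \eta)=G_{ij}\eta$. This adjoint is bounded too, since for $\zeta=g_i^{*}v$ one has
\[ 0 \leqslant \scal{qv-g_i\zeta}{qv-g_i\zeta} \leqslant q^{2}\scal{v}{v}-q\scal{\zeta}{\zeta}. \]
So $g_i$ is a morphism of $\HT$, and $g_i^{*}g_j=G_{ij}$. As $g_i^{*}g_i$ lies in the closed ideal $\Kcal$, lemma \ref{resolvent}(2) applied to $g_i^{*}$ shows that $g_i$ lies in $\Kcal$.

The assignment $\sum_r m_{i_r}b_r \mapsto \sum_r g_{i_r}b_r$ preserves scalar products, so it extends to an isometry $M \rightarrow R(H)$. The family $(g_i)$ is total by construction, so this isometry has dense image by proposition \ref{dini}. Since $M$ is complete, it is a unitary isomorphism.
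\end{dem}

\block\label{main}
\begin{stat}{Theorem}
Let $\Tcal$ be a separated topos whose localic reflection is locally compact and completely regular. Let $\Cgo$ be a $C^{*}$-category over $\Tcal$, not necessarily small. Then there is a $C^{*}$-category $\Cgo \rtimes \Tcal$ in sets, unique up to Morita equivalence, with an equivalence of $C^{*}$-categories
\[ \HT \simeq \Hcal(\Cgo \rtimes \Tcal). \]
A canonical choice is $\Cgo \rtimes \Tcal=\Kcal_{\Tcal}\Cgo$, with the equivalence $H \mapsto \Kcal_{\Tcal}\Cgo(-,H)$.
\end{stat}

\begin{dem}
By proposition \ref{enough}, $\Kcal$ itself is generating, so proposition \ref{equiv} applies. Any two choices of $\Cgo \rtimes \Tcal$ have equivalent categories of Hilbert modules, since both are equivalent to $\HT$.
\end{dem}

From now on $\Tcal$ satisfies the hypotheses of the theorem. We recover the two refinements \cite[4.3.5 and 4.3.6]{HenryGJ}, again without local decidability.

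\block\label{small}
\begin{stat}{Proposition}
If $\Cgo$ is small, then $\Cgo \rtimes \Tcal$ can be chosen small. If moreover every set is a quotient of a decidable set, it can be chosen to be the $C^{*}$-algebra $\Kcal(E,E)$ of a single module $E \in \HT$.
\end{stat}

\begin{dem}
Fix a set of generators $X_{\alpha}$ of $\Tcal$. A module with generators indexed by $X_{\alpha}$ is determined by their scalar products, which form a map from $X_{\alpha} \times X_{\alpha}$ to the arrows of $\Cgo$. Since $\Cgo$ is small, the modules presented in this way form a small full subcategory $\Ago \subset \Kcal$.

Let $H$ have generators $(h_x)_{x \in X}$. Each map $X_{\alpha} \rightarrow X$ gives an isometric inclusion $\iota:A \rightarrow H$ with $A \in \Ago$, and the images of these inclusions contain all the $h_x$. The map $\iota$ need not have an adjoint. However, $\iota k \in \Kcal(A,H)$ for every $k \in \Kcal(A,A)$, because $\iota \circ \xi\eta^{*}=(\iota\xi)\eta^{*}$ and $\Vert \iota k \Vert=\Vert k \Vert$ internally. By proposition \ref{enough} applied to each $A$, these morphisms form a total family. So $\Ago$ is generating.

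For the second claim, index the objects of $\Ago$ by a decidable set $J$, allowing repetitions. Then the orthogonal sum $E=\bigoplus_{j \in J}A_j$ exists, with projections $p_j:E \rightarrow A_j$. For $f \in \Kcal(A_j,H)$, the arrow $fp_j \in \Kcal(E,H)$ has the same image as $f$. So the full subcategory on $E$ is generating. In both cases proposition \ref{equiv} concludes the proof.
\end{dem}

\block\label{unique} The equivalences in \cite{HenryGJ} are also compatible with the pre-complete structures defined there. For the categories considered here, this amounts to respecting total families. Ours have the same property, and it yields the usual strong form of uniqueness. We regard $\Hcal\Dgo$ as the case where $\Tcal$ is the base topos; there $\Kcal$ consists of the compact operators.

\medskip\noindent
\begin{stat}{Proposition}
The equivalences $R$ preserve and reflect total families. Any equivalence $\Phi:\Hcal\Dgo \rightarrow \HT$ with this property identifies the compact operators with $\Kcal$. In particular, if $\Dgo$ is a $C^{*}$-algebra $D$, then $D \simeq \Kcal(\Phi D,\Phi D)$.
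\end{stat}

\begin{dem}
To say that $(R(g_i))$ is total is to say that every $f \in R(H)$ is a limit of sums of arrows $g_ib$ with $b$ in $\Kcal$. If $(g_i)$ is total, this holds by proposition \ref{dini}. For the converse, let $f$ range over a total family.

By propositions \ref{enough} and \ref{dini}, a morphism $f:A \rightarrow H$ lies in $\Kcal$ if and only if, for every total family $(g_i)$ of endomorphisms of $H$, it is a limit of sums of composites $g_ib$ with $b:A \rightarrow H$. This criterion also holds over the base topos, and $\Phi$ respects it. Finally, $D$ is the algebra of compact operators of the module $D$.
\end{dem}

\block\label{example} We end with an example, in classical mathematics, which is covered by theorem \ref{main} and not by \cite{HenryGJ}. Let $G$ be the sheaf of groups on $[0,1]$ obtained from $\mathbb{Z}/2$ by identifying its two sections over $(0,1]$. Let $\Tcal$ be the topos of sheaves on $[0,1]$ with an action of $G$. Henry observes in \cite[section 2.2]{HenryFin} that $\Tcal$ is not locally decidable.

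The localic reflection of $\Tcal$ is $[0,1]$. The diagonal of $\Tcal$ over $[0,1]$ is the slice by the finite object $G$, so it is proper \cite[I.1.4]{MV}. Since $[0,1]$ is Hausdorff and separated maps compose \cite[II.2]{MV}, the topos $\Tcal$ is separated.

\end{document}
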